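\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\ft}{\mathfrak t}
\newcommand{\vac}{\mathbf 1}
\newcommand{\bv}{\mathbf v}
\newcommand{\wt}{\mathrm{wt}\,}
\newcommand{\gr}{\mathrm{gr}\,}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\End}{\mathrm{End}\,}
\newcommand{\spn}{\mathrm{span}}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\qed}{$\;\;\;\Box$\medskip}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{de}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf Orbifolds of $C_2$-cofinite vertex operator algebras\\[3pt]
have irreducible associated varieties}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

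\begin{abstract}
Let $V$ be a simple, self-dual, $C_2$-cofinite vertex operator algebra of CFT type and let $G$ be any reductive group of automorphisms of $V$. We construct a finite bijective morphism from $\g/\!/G$ to the associated variety of $V^G$. In particular this variety is irreducible, and the equidimensionality conjecture of Arakawa and Moreau holds for $V^G$.
\end{abstract}

\section{Introduction}

Arakawa [A] defined the associated variety $X_V$ of a vertex operator algebra $V$ as the maximal spectrum of Zhu's commutative algebra $V/C_2(V)$. Arakawa and Moreau conjectured ([AM1], Conjecture 1) that if $V$ is simple, strongly finitely generated and of CFT type, then $X_V$ is equidimensional, and that it is irreducible if it has finitely many symplectic leaves. The evidence comes mainly from affine vertex algebras and $W$-algebras (see [AM1], [AM2], [SYZ]), where $X_V$ is studied through the geometry of a Lie algebra.

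Orbifolds give a test of a different kind. Let $V$ be simple and $C_2$-cofinite, so that $X_V$ is a point, and let $G$ be an infinite reductive group of automorphisms. Then $V^G$ is simple and has infinitely many irreducible ordinary modules [DLM], so it is not quasi-lisse [AK]. The singlet algebras arise in this way. No presentation of $V^G$ is available in general, and the Lie algebra $\g$ of $G$ need not come from vectors of weight one. In this paper we determine $X_{V^G}$ up to homeomorphism whenever $V$ is self-dual. We show that its normalization is $\g/\!/G$ and that the normalization map is bijective. Thus the conjecture holds for all these algebras, with irreducibility in place of equidimensionality. We do not prove it for arbitrary simple vertex operator algebras.

The closest earlier work is that of Riesen [R]. For a finite group $G$ acting on a simple, strongly finitely generated vertex algebra, he proved that $V^G$ is strongly finitely generated and that $X_{V^G}=X_V/G$, as conjectured in [LL]. The latter formula fails for infinite groups. We use his partial translation equations, his device of inserting auxiliary pairs of fields, and his way of passing from differential equations to finite generation. Weyl's polarization theorem was applied to orbifolds of free fields by Linshaw [Lin]. We also need a dual form of the linear independence of products of vertex operators proved in [DM] and [Li2]. Correlation functions attached to a point of $X_V$ were studied in [DGRZ], and the series used in our last step is an irregular conformal block of the kind considered in [Ga].

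The proof goes as follows. A point $x$ of $X_{V^G}$ defines a linear functional on $V$. We show that its correlation functions are exponential polynomials divided by powers of the $z_i-z_j$, and that the exponents are the eigenvalues of a semisimple element $\xi\in\g$, unique up to conjugacy. Given two points $x,y$ with commuting exponents $\xi,\eta$, we then place $tx$ at infinity and $ty$ at the origin. The resulting correlation functions are formal power series in $t$. By $C_2$-cofiniteness they span a finite-dimensional space over $\C(t)$, and they obey a degree bound which allows us to take a limit $t\to\infty$ algebraically. The limit is a rational curve in $X_{V^G}$ whose point with parameter $z$ has exponent $\xi-z^{-2}\eta$. These curves show that $\xi$ determines $x$ and that $x$ depends polynomially on $\xi$.

\section{The main result}

We work over $\C$ and use the notation of [FHL], with $Y(a,z)=\sum a_nz^{-n-1}$.

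\begin{de}
{\em For a vertex operator algebra $U$, let $C_2(U)$ be the span of the vectors $u_{-2}v$. The quotient $U/C_2(U)$ is a graded commutative algebra under the product $u_{-1}v$. If it is finitely generated, its maximal spectrum $X_U$, with the reduced structure, is the {\em associated variety} of $U$. We regard $x\in X_U$ as a functional on $U$, and for $t\in\C$ we define $tx\in X_U$ by $(tx)(u)=t^{\wt u}x(u)$.}
\end{de}

{\em From now on $V=\bigoplus_{n\ge0}V_n$ is a simple $C_2$-cofinite vertex operator algebra with $V_0=\C\vac$ and with a nondegenerate invariant bilinear form $(\cdot,\cdot)$, and $G$ is a reductive algebraic group, not necessarily connected, which acts faithfully on $V$ by automorphisms and algebraically on each $V_n$.} We fix a maximal torus $T$ of $G$, with Lie algebra $\ft$.

We have $L(1)V_1=0$ by [Li1], so $V$ and $V^G$ are spanned by the vectors $L(-1)^ju$ with $u$ quasi-primary. Define a $G$-invariant symmetric form on each $V_h$ by $a_{2h-1}b=\langle a,b\rangle\vac$. On quasi-primary vectors it is a nonzero multiple of $(\cdot,\cdot)$. Quasi-primary vectors of different weights have zero two-point function, so differentiation of two-point functions shows that $\langle\cdot,\cdot\rangle$ is nondegenerate. We write $\{e_k\}$ for an orthonormal basis of $V_h$. For $a,b\in V_h$,
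\begin{equation}\label{etop}
(z-w)^{2h}Y(a,z)Y(b,w)\big|_{z=w}=\langle a,b\rangle .
\end{equation}

We shall use the following known results. Part (a) combines Hilbert's finiteness theorem with Weyl's polarization theorem [W]. For (b) see [De], Proposition 3.1, and for (c) see [DLM].

\begin{prop}\label{pknown}
Let $E$ be a finite-dimensional $G$-module.

(a) The algebras $\mathrm{Sym}(E^{\oplus n})^G$ are generated in degrees bounded independently of $n$.

(b) If $E$ is faithful and self-dual, every endomorphism of $E$ which, acting as a derivation, kills $(E^{\otimes n})^G$ for all $n$ belongs to $\g$.

(c) If $G=\C^\times$, the eigenspaces of $G$ in $V$ form an infinite family of inequivalent irreducible $V^G$-modules.
\end{prop}

Choose $h_0$ so that $E=V_1\oplus\cdots\oplus V_{h_0}$ strongly generates $V$. Let $F_pV$ be spanned by the monomials $a^1_{-n_1}\cdots a^l_{-n_l}\vac$ with $a^i\in E$, $n_i\ge1$ and $\sum\wt a^i\le p$. By [Li3] and [A], $\gr V$ is a commutative differential algebra generated by $E$, with product $a_{-1}b$ and derivation $D=L(-1)$, and its subalgebra generated by $E$ is $V/C_2(V)$.

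\begin{lem}\label{lcofinite}
For every $m_0\ge1$, the vectors $a_{-m}b$ with $a\in E$ quasi-primary, $b\in V$ and $m\ge m_0$ span a graded subspace of finite codimension in $V$.
\end{lem}

\pf The elements of $E$ are nilpotent in $\gr V$. The nilradical is stable under derivations, so all $D^ja$ with $a\in E$ are nilpotent. Hence the ideal generated by the $D^ja$ with $a\in E$ quasi-primary and $j\ge m_0-1$ has finite codimension. It is contained in the associated graded space of the given subspace. \qed

Set
$$R=V^G/C_2(V^G),\qquad Q=V/\spn\{u_{-2}v\mid u\in V^G,\ v\in V\}.$$
Then $Q$ is a graded $R$-module through the operators $u_{-1}$, the group $G$ acts on it $R$-linearly, and $Q^G=R$. We denote images in $Q$ by a bar.

For $\tau=a^1\otimes\cdots\otimes a^n$ with $a^i\in V_{h_i}$, let $N_{ij}$ be the least even integer with $N_{ij}\ge h_i+h_j$, and put
$$\Delta=\prod_{i<j}(z_i-z_j)^{N_{ij}},\qquad
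H(\tau)=\Delta\, Y(a^1,z_1)\cdots Y(a^n,z_n)\vac\in V[[z_1,\dots,z_n]].$$
We extend $H$ linearly to $V_{h_1}\otimes\cdots\otimes V_{h_n}$. It is $G$-equivariant and is unchanged when factors and variables are permuted together. Its coefficients of degree $d$ have weight $d+\sum h_i-\deg\Delta$. We write $\partial_i=\partial/\partial z_i$ and $\partial_I=\sum_{i\in I}\partial_i$. The next lemma is essentially from [R], Section 3; we also record the leading coefficient.

\begin{lem}\label{ltranslate}
Suppose that $\tau=\tau'\otimes\tau''$, where $\tau'$ is $G$-invariant and occupies a set $I$ of positions. Let $d=\sum_{i\in I,\,j\notin I}N_{ij}$. Then
$$\partial_I^{d+1}\bar H(\tau)=0,\qquad \partial_I^d\bar H(\tau)=d!\,\bar H(\tau')\bar H(\tau'').$$
\end{lem}

\pf By locality and associativity, replacing $z_i$ by $z_i+s$ for $i\in I$ turns $H(\tau)$ into
$$\prod_{i\in I,\,j\notin I}(s+z_i-z_j)^{N_{ij}}\;Y(H(\tau'),s)H(\tau'').$$
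The coefficients of $H(\tau')$ lie in $V^G$. For $u\in V^G$, the image of $Y(u,s)v$ lies in $\bar u\bar v+s^{-1}Q[s^{-1}]$. Now compare the coefficients of $s^{d+1}$ and $s^d$. \qed

\begin{lem}\label{lode}
For every $\tau$ and every position $i$ there are an integer $l$ and elements $r_j\in R_j$ such that
$$(\partial_i^l+r_1\partial_i^{l-1}+\cdots+r_l)\bar H(\tau)=0.$$
\end{lem}

\pf Label the given position $0$. Let $h$ be its weight, let $m=\dim V_h$, and put $c=\sum e_k\otimes e_k\in(V_h\otimes V_h)^G$. Append $m$ copies of $c$ to $\tau$, the $j$th in new positions $j$ and $j'$. Set
$$\gamma=\sum_{\sigma\in S_m}\mathrm{sgn}(\sigma)\,\sigma(c^{\otimes m}),$$
where $S_m$ permutes the positions $1,\dots,m$. Antisymmetrization over $0,1,\dots,m$ kills $\tau\otimes c^{\otimes m}$. Therefore $\tau\otimes\gamma$ is a sum of tensors each of which carries $c$ in some pair of positions $\{0,j'\}$. By Lemma \ref{ltranslate}, the operator $\prod_j(\partial_0+\partial_{j'})^n$ kills $\bar H(\tau\otimes\gamma)$ for large $n$. Applying the same lemma to the invariant tensor $\gamma$, we get
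\begin{equation}\label{eaux}
\prod_{j=1}^m(\partial_0+\partial_{j'})^n\,\big(\bar H(\gamma)\bar H(\tau)\big)=0.
\end{equation}
By (\ref{etop}), setting $z_{j'}=z_j$ for all $j$ in $H(\gamma)$ gives $m!\prod_{j<k}(z_j-z_k)^{8h}\vac$. Here $m!$ is the trace of $\sum\mathrm{sgn}(\sigma)\sigma$ on $V_h^{\otimes m}$. So some monomial in the new variables has a nonzero scalar as its coefficient in $\bar H(\gamma)$. The coefficient of that monomial in (\ref{eaux}) is the required equation, up to a nonzero factor. \qed

\begin{prop}\label{pfinite}
The algebra $R$ is finitely generated. For every $G$-isotypic component $W$ of $V$, the vectors $u_{-1}w$ with $u\in V^G$ of positive weight and $w\in W$ span a subspace of finite codimension in $W$. In particular $\bar W$ is a finitely generated $R$-module.
\end{prop}

\pf Let $W$ be either a nontrivial isotypic component or the positive weight part of $V^G$. Since $u_{-2}=(Du)_{-1}$, it suffices to show that $\bar W/R_+\bar W$ is finite-dimensional.

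The algebra $\gr V$ is a $G$-equivariant quotient of $\mathrm{Sym}(E\otimes\C[D])$. Apply Proposition \ref{pknown}(a) to the sum of $E$ and the dual of the irreducible $G$-module occurring in $W$. By induction on the filtration degree we obtain an integer $l$ such that $\bar W/R_+\bar W$ is spanned by the projections to $W$ of the monomials of length at most $l$. These are linear combinations of coefficients of finitely many series $H(\tau)$ with values in $W$. By Lemma \ref{lode}, the coefficients of $\bar H(\tau)$ of sufficiently large weight lie in $R_+\bar W$. \qed

Write $X=X_{V^G}$. We fix a finite set of quasi-primary vectors of positive weight whose images generate $R$. They strongly generate $V^G$, and we call them the {\em generators}. For $x\in X$ put
$$M_x=\{\psi\in V^*\mid \psi(u_{-2}v)=0,\ \psi(u_{-1}v)=x(u)\psi(v)\ \mbox{ for }u\in V^G,\ v\in V\}.$$
This is the full dual of the fiber $Q_x$ of $Q$ at $x$. By Proposition \ref{pfinite}, the isotypic components of $Q_x$ are finite-dimensional. The space $M_x^G$ is spanned by $\varphi_x$, the composition of $x$ with the equivariant projection $V\to V^G$.

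\begin{de}
{\em Let $x\in X$, let $\xi\in\g$ be semisimple and let $k\ge0$. A {\em twisted vacuum of type $(x,\xi)$ and order $k$} is a nonzero $\psi\in M_x$ such that
\begin{equation}\label{etwisted}
\psi\big(Y(e^{-z\xi}a,z)b\big)\in z^k\C[z^{-1}]\qquad\mbox{for all }a\in E,\ b\in V.
\end{equation}}
\end{de}

\begin{rem}\label{rscale}
{\em If $\psi$ has type $(x,\xi)$, then $\psi\circ g^{-1}$ has type $(x,\mathrm{Ad}(g)\xi)$ for $g\in G$, and $\psi\circ t^{L(0)}$ has type $(tx,t\xi)$ for $t\in\C^\times$. The order does not change.}
\end{rem}

\begin{lem}\label{lfew}
For fixed $\xi$ and $k$, the solutions $\psi\in V^*$ of (\ref{etwisted}) form a finite-dimensional space. Only finitely many $x\in X$ admit a twisted vacuum of type $(x,\xi)$ and order $k$.
\end{lem}

\pf Condition (\ref{etwisted}) says that $\psi$ kills $\sum_{l\ge0}\frac{1}{l!}((-\xi)^la)_{-m+l}b$ for $m\ge k+2$. For homogeneous $a,b$, the term of highest weight is $a_{-m}b$, so Lemma \ref{lcofinite} gives the first assertion. The second follows because the sum of the spaces $M_x$ is direct. \qed

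Our first main step attaches an element of $\g/\!/G$ to each point of $X$.

\begin{prop}\label{pexponent}
For every $x\in X$ there is a twisted vacuum of type $(x,\xi)$ for some $\xi\in\ft$. The element $\xi$ is unique up to conjugation by $G$.
\end{prop}

We need two lemmas. The first is a dual form of the independence theorems of [DM] and [Li2]. In the self-dual case it has a short proof.

\begin{lem}\label{lindep}
Fix weights $h_1,\dots,h_n$. If functionals $\psi_{k_1\dots k_n}\in V^*$ satisfy
$$\sum\psi_{k_1\dots k_n}\big(Y(e_{k_1},z_1)\cdots Y(e_{k_n},z_n)b\big)=0\qquad\mbox{for all }b\in V,$$
where $e_{k_i}$ runs through the basis of $V_{h_i}$, then they are all zero.
\end{lem}

\pf For $n=1$, replace $b$ by $Y(e_l,w)b$, multiply by $(z_1-w)^{2h_1}$ and set $z_1=w$. By (\ref{etop}) this gives $\psi_l(b)=0$. In general, apply this case to the last factor and use induction. \qed

Let $\psi\in M_x$. By Lemma \ref{lode}, $\psi(H(\tau))$ satisfies an ordinary differential equation with constant coefficients in each variable, so it is an exponential polynomial. Thus
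$$\psi[a^1(z_1)\cdots a^n(z_n)]:=\Delta^{-1}\psi(H(\tau))\ \in\ \bigoplus_{\lambda\in\C^n}e^{\lambda_1z_1+\cdots+\lambda_nz_n}\,\C(z_1,\dots,z_n).$$
We write $b$ for an entry $b(0)$. Expanding such a function in some of the variables near $0$ amounts to applying the corresponding vertex operators to $b$. Let $\pr^z_\lambda$ be the projection onto the terms with exponent $\lambda$ in the variable $z$. It creates no new poles and commutes with expansion in the other variables.

\begin{lem}\label{loperators}
Let $\psi\in M_x$, $\lambda\in\C$ and $a,a'\in V_h$. The expression
\begin{equation}\label{edefP}
(P_\lambda(a,a')\psi)(b)=(z-w)^{2h}\,\pr^z_\lambda\,\psi[a(z)a'(w)b]\,\big|_{z=w}
\end{equation}
does not depend on $w$. It defines mutually commuting operators $P_\lambda(a,a')$ on $M_x$, and
\begin{equation}\label{eP}
\pr^z_\lambda\,\psi[a(z)b]=\sum_k(P_\lambda(a,e_k)\psi)[e_k(z)b].
\end{equation}
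\end{lem}

\pf Fix $w_0\ne0$, and let $\psi_k(b)$ be the value at $w=w_0$ of the right side of (\ref{edefP}) for $a'=e_k$. Then $\sum_k\psi_k(Y(e_k,z)b)$ is the Laurent expansion at $z=0$, for $w=w_0$, of
\begin{equation}\label{ezigzag}
(y-w)^{2h}\,\pr^y_\lambda\sum_k\psi[a(y)e_k(w)e_k(z)b]\,\Big|_{y=w}.
\end{equation}
Since $\sum e_k\otimes e_k$ is invariant, Lemma \ref{ltranslate} shows that the exponents of $w$ and $z$ in the sum add up to zero. So we may replace $\pr^y_\lambda$ by the projection onto the terms whose exponents in $y,w,z$ add up to $\lambda$. That projection commutes with setting $y=w$. Without the projection, (\ref{ezigzag}) equals $\psi[a(z)b]$ by (\ref{etop}). Hence
$$\sum_k\psi_k(Y(e_k,z)b)=\pr^z_\lambda\,\psi[a(z)b].$$
By Lemma \ref{lindep} the $\psi_k$ do not depend on $w_0$.

Let $u\in V^G$. Then $\psi_k(Y(u,s)b)$ is the expansion at $s=0$ of
$$(y-w)^{2h}\,\pr^y_\lambda\,\psi[a(y)e_k(w)u(s)b]\,\big|_{y=w=w_0}.$$
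By Lemma \ref{ltranslate} with $\tau'=u$, this is a rational function of $s$ with poles at most at $0$ and $w_0$, and with value $x(u)\psi_k(b)$ at infinity. It is independent of $w_0$, so it has no pole there. This says that $\psi_k\in M_x$.

Finally, a product of $n$ of these operators is computed by inserting $n$ pairs of fields in one correlation function and treating each pair as in (\ref{edefP}). The result does not depend on the order of the pairs. \qed

\noindent{\bf Proof of Proposition \ref{pexponent}.} Consider the operators $P_\lambda(a,a')$ with $1\le h\le h_0$. Let $B$ be the commutative algebra they generate, modulo the annihilator of $\varphi_x$. We identify $B$ with $B\varphi_x\subset M_x$. Since $gP_\lambda(a,a')g^{-1}=P_\lambda(ga,ga')$, the group $G$ acts rationally on $B$. The isotypic components of $B$ are finite-dimensional, and $B^G=\C$.

\medskip
Claim 1: There is a $k\ge0$ such that $\psi[a(z)b]\in\sum_\lambda e^{\lambda z}z^k\C[z^{-1}]$ for all $\psi\in B\varphi_x$, $a\in E$ and $b\in V$.

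First let $\psi=\varphi_x$, and put $F_{a,b}=\varphi_x[a(z)b]$. Let $W$ be the sum of the isotypic components of $V$ which meet $E$. As $E$ is self-dual, it suffices to consider $a,b\in W$. For $u\in V^G$, the iterate and commutator formulas give
\begin{align*}
F_{u_{-1}a,b}&=x(u)F_{a,b}+\sum_{j\ge0}z^{-1-j}F_{a,u_jb},\\
F_{a,u_{-1}b}&=x(u)F_{a,b}-\sum_{j\ge0}(-1)^jz^{-1-j}F_{u_ja,b}.
\end{align*}
By Proposition \ref{pfinite} and induction on $\wt a+\wt b$, all $F_{a,b}$ lie in the $\C[z^{-1}]$-span of finitely many of them. This provides $k$ for $\varphi_x$.

Now suppose that $\psi$ has the stated property. Expanding in $y$ and $w$ at $0$, we see that the polynomial coefficients of $\Delta\,\psi[a(z)e_i(y)e_j(w)b]$ have degree at most $k+\deg_z\Delta$ in $z$. This remains true after applying $\pr^y_\lambda$ and setting $y=w$. So $P_\lambda(e_i,e_j)\psi$ has the property with the same $k$.

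\medskip
Claim 2: The algebra $B$ is finitely generated, and its quotient by the nilradical is the coordinate ring of a semisimple orbit $O\subset\g$.

Define $P_\lambda\in\End E\otimes B$ by $P_\lambda a=\sum_ke_k\otimes P_\lambda(a,e_k)$ for $a\in V_h$. By (\ref{eP}) and Lemma \ref{lindep}, these are orthogonal idempotents. Their entries lie in a fixed finite sum of isotypic components of $B$. Hence only finitely many $P_\lambda$ are nonzero, and Lemma \ref{lindep} gives $\sum P_\lambda=1$. The entries of $\Xi=\sum\lambda P_\lambda$ therefore generate $B$.

Let $\tau\in E^{\otimes n}$ be invariant and homogeneous in each factor. In a correlation function of $\tau\otimes b$, the exponents of the first $n$ variables add up to zero by Lemma \ref{ltranslate}. Apply (\ref{eP}) in each of these variables, and then Lemma \ref{lindep}. We find that $\Xi$, acting as a derivation, kills $\tau$. By Proposition \ref{pknown}(b), every character of $B$ sends $\Xi$ to an element of $\g$, and this element is semisimple. So the maximal spectrum of $B$ is a closed subset of $\g$ which is a union of closed orbits. Since $B^G=\C$, it is a single orbit.

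\medskip
Claim 3: For $\xi\in O$ there is a twisted vacuum of type $(x,\xi)$.

Let $J$ be the last nonzero power of the nilradical of $B$ (so $J=B$ if $B$ is reduced). Let $J^\vee$ be the quotient of $V$ by the common kernel of $J\varphi_x$. It is the direct sum of the duals of the isotypic components of $J$. By transposition it is a nonzero $G$-equivariant $\C[O]$-module. An equivariant module on a homogeneous space is induced from any of its fibers, so the fiber of $J^\vee$ at $\xi$ is nonzero. A nonzero functional on this fiber pulls back to some $\psi\in M_x$.

On any finite sum of isotypic components of $V$, the functional $\psi$ agrees with an element of $J\varphi_x$. A given correlation function involves only finitely many components. Consequently $\psi$ satisfies the bound of Claim 1, and each $P_\lambda(a,a')$ acts on $\psi$ by its value at $\xi$. By (\ref{eP}), if $\xi a=\lambda a$ then $\lambda$ is the only exponent in $\psi[a(z)b]$. This proves (\ref{etwisted}). Since $O$ meets $\ft$, the existence assertion follows.

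\medskip
Claim 4: If there are twisted vacua of types $(x,\xi)$ and $(x,\xi')$, then $\xi$ and $\xi'$ are conjugate.

Let $\tau'=\sum a^1\otimes b^1\otimes\cdots\otimes a^n\otimes b^n$ be an invariant tensor with $a^i,b^i\in V_{h_i}$, and let
$$A=\sum P_{\lambda_1}(a^1,b^1)\cdots P_{\lambda_n}(a^n,b^n).$$
For $\psi\in M_x$, the value $(A\psi)(b)$ is computed from $\psi(H(\tau'\otimes b))$ and does not depend on the positions of the $n$ pairs. Translate all of them by $s$ and let $s\to\infty$. Lemma \ref{ltranslate} shows that $(A\psi)(b)$ is $\psi(b)$ times a scalar computed from $x(H(\tau'))$. Thus $A$ is a scalar on the whole of $M_x$.

Let $f\in\C[\g]^G$, and extend it to an invariant polynomial on $\bigoplus_{h=1}^{h_0}\End V_h$. Substitute in it the matrix of operators $\sum\lambda P_\lambda$ on $M_x$, the sum being over the eigenvalues of $\xi$ and $\xi'$ on $E$. The result is a linear combination of operators $A$, hence a scalar. By (\ref{etop}) and (\ref{edefP}) it acts on the two twisted vacua by $f(\xi)$ and $f(\xi')$. Since invariants separate semisimple orbits, the claim follows. \qed

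The second main step joins two points of $X$ by a curve.

\begin{prop}\label{pcurve}
Suppose that there are twisted vacua of types $(x,\xi)$ and $(y,\eta)$ and of order $k$, with $\xi,\eta\in\ft$. For any distinct $p_1,\dots,p_r\in\C^\times$ there are $x_1,\dots,x_r\in X$ with the following properties.

(a) For each $i$ there is a twisted vacuum of type $(x_i,\xi-p_i^{-2}\eta)$ and order $2k+2h_0$.

(b) For each generator $u$, of weight $h$, there is a polynomial
$$f_u(s)=x(u)+\cdots+(-1)^hy(u)s^{2h}$$
of degree at most $2h$ such that $x_i(u)=f_u(p_i^{-1})$ for all $i$.
\end{prop}

\pf By adding points we may assume that $r\ge2\,\wt u+2$ for all generators $u$. Let $\psi$ and $\psi'$ be the two twisted vacua. Let $\psi_m$ be the component of $\psi$ in $V_m^*$, and define $\Omega_n\in V_n$ by $(\Omega_n,v)=\psi'(v)$ for $v\in V_n$. Let $t$ be a formal variable and put
$$g_i=\exp\big(-t(p_i\xi+p_i^{-1}\eta)\big).$$
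For $\bv=v^1\otimes\cdots\otimes v^r$ define
\begin{equation}\label{eblock}
Z(\bv)=\sum_{m,n\ge0}t^{m+n}\,\psi_m\big(Y(g_1v^1,p_1)\cdots Y(g_rv^r,p_r)\Omega_n\big)\in\C[[t]],
\end{equation}
where each matrix coefficient is evaluated as a rational function. Since $V$ is simple, it is spanned by the vectors $v_j\Omega_n$ ($v\in V$, $j\in\mathbb Z$) whenever $\Omega_n\ne0$ [DM]. Taking the least $m,n$ with $\psi_m\ne0$ and $\Omega_n\ne0$, we see that $Z\ne0$.

Let $Z_a(z)$ be (\ref{eblock}) with an additional factor $Y(a,z)$. Its coefficients in $t$ are rational functions of $z$, with poles only at $0,p_1,\dots,p_r,\infty$. Their expansion at infinity is governed by $\psi\circ t^{L(0)}$. For quasi-primary $a$ of weight $h$, their expansion at $0$ is governed by
\begin{equation}\label{eadjoint}
\sum_nt^n\big(Y(a,z)\Omega_n,b\big)=(-z^{-2})^h\,\psi'\big(t^{L(0)}Y(a,z^{-1})b\big).
\end{equation}
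We write $a_l^{(i)}$ for $a_l$ acting on the $i$th factor of $V^{\otimes r}$.

\medskip
Claim 1: There is a finite-dimensional subspace $S\subset V^{\otimes r}$ such that $Z(\bv)\in\sum_{j=0}^nt^jZ(S)$ for every $\bv$ of weight $n$.

Let $a\in E$ be quasi-primary of weight $h$, with $\xi a=\lambda a$ and $\eta a=\mu a$. Put $g(z)=e^{-t(\lambda z+\mu/z)}$, so that $g_ia=g(p_i)a$. By (\ref{etwisted}) and (\ref{eadjoint}), each coefficient in $t$ of $z^{k+2h}g(z)Z_a(z)$ is regular at $0$ and is $O(z^{2k+2h})$ at infinity. Multiply by $(z-p_i)^{-m}$, where $m\ge2k+2h_0+2$. The residue theorem gives
\begin{equation}\label{eward}
\sum_{l\ge0}c_{il}(t)\,Z(a^{(i)}_{-m+l}\bv)+\sum_{j\ne i}\sum_{l\ge0}c_{jl}(t)\,Z(a^{(j)}_l\bv)=0.
\end{equation}
Here the $c_{jl}(t)$, $l\ge0$, are the successive Laurent coefficients at $p_j$ of
$$(z/p_i)^{k+2h}(z-p_i)^{-m}g(z)/g(p_j).$$
Each $c_{jl}$ is a polynomial of degree at most $l$, and
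\begin{equation}\label{elead}
c_{il}(t)=\frac{(-t)^l(\lambda-p_i^{-2}\mu)^l}{l!}+\mbox{terms of lower degree}.
\end{equation}
In particular $c_{i0}=1$. So (\ref{eward}) expresses $Z(a^{(i)}_{-m}\bv)$ through vectors of smaller weight, and each coefficient has degree at most the drop in weight. The claim follows from Lemma \ref{lcofinite} by induction on the weight.

\medskip
Choose a $\C(t)$-linear map $\ell:\C((t))\to\C(t)$ with $\ell\circ Z\ne0$. Let $\deg$ denote the order of the pole of a rational function at $t=\infty$. By Claim 1 there is a least integer $C$ such that $\deg\ell(Z(\bv))\le\wt\bv+C$ for all homogeneous $\bv$. Hence
$$\beta(\bv)=\lim_{t\to\infty}t^{-\wt\bv-C}\,\ell(Z(\bv))$$
defines a nonzero functional on $V^{\otimes r}$. Pass to the limit in (\ref{eward}), using (\ref{elead}). The terms with $j\ne i$ disappear. We conclude that $\beta$, as a function of its $i$th argument, satisfies (\ref{etwisted}) for the element $\xi-p_i^{-2}\eta$ and the order $2k+2h_0$. (The case of the vectors $D^ja$ follows from that of quasi-primary $a$ by differentiation.)

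\medskip
Claim 2: The functional $\beta$ factors through $Q^{\otimes r}$. For each generator $u$ of weight $h$ and each $\bv$, the numbers $\beta(u^{(i)}_{-1}\bv)$ are the values at $p_i^{-1}$ of a polynomial
$$x(u)\beta(\bv)+\cdots+(-1)^hy(u)\beta(\bv)s^{2h}.$$

Let $\bv$ have weight $n$. The $g_i$ commute with $Y(u,z)$. By the definition of $M_x$ and $M_y$ and by (\ref{eadjoint}), partial fractions give
\begin{equation}\label{epartial}
Z_u(z)=F(z^{-1})+\sum_{j=1}^r\sum_{l\ge0}(z-p_j)^{-l-1}Z(u^{(j)}_l\bv),
\end{equation}
where $F$ is a polynomial over $\C[[t]]$ of the form
$$F(s)=t^hx(u)Z(\bv)+\cdots+(-t)^hy(u)Z(\bv)s^{2h}.$$
Compare constant terms at $p_i$ in (\ref{epartial}). We see that $F(p_i^{-1})-Z(u^{(i)}_{-1}\bv)$ is a combination of values of $Z$ on vectors of weight less than $n+h$. By Lagrange interpolation, every coefficient of $F$ is a combination of values of $Z$ on vectors of weight at most $n+h$. Applying $t^{-n-h-C}\ell$ and letting $t\to\infty$ gives the required polynomial.

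The higher Taylor coefficients of (\ref{epartial}) at $p_i$ show that, for $l\ge2$, $Z(u^{(i)}_{-l}\bv)$ is also a combination of values on vectors of weight at most $n+h$. Since $u^{(i)}_{-l}\bv$ has larger weight, $\beta$ kills it. Finally, the vectors $u_{-l}v$ with $u$ a generator and $l\ge2$ span the kernel of $V\to Q$. This follows from strong generation and the iterate and commutator formulas, by induction on the weight in $V^G$.

\medskip
Claim 3: The $R^{\otimes r}$-submodule $N$ of $(Q^{\otimes r})^*$ generated by $\beta$ is finite-dimensional, and all its elements satisfy the same conditions (\ref{etwisted}) as $\beta$.

For a generator $u$, the vectors $(f(p_1^{-1}),\dots,f(p_r^{-1}))$, with $f$ of the form in (b), make up an affine subspace of $\C^r$. By Claim 2, its equations are satisfied by the commuting operators $u^{(1)}_{-1},\dots,u^{(r)}_{-1}$ on $\beta$, hence on all of $N$. As $r\ge2h+2$, each of these operators is a linear combination of the others on $N$. So for every $i$, the module $N$ is generated from $\beta$ by operators which do not involve the $i$th factor. These preserve (\ref{etwisted}) in the $i$th argument. By Lemma \ref{lfew}, $N$ is finite-dimensional.

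\medskip
Take a common eigenvector of $R^{\otimes r}$ in $N$, with eigenvalue $(x_1,\dots,x_r)\in X^r$. The affine equations just mentioned give (b). Fixing all arguments of the eigenvector except the $i$th, so that the result is nonzero, gives (a). \qed

We can now prove the main theorem.

\begin{thm}\label{tmain}
Let $V$ be a simple, self-dual, $C_2$-cofinite vertex operator algebra of CFT type and let $G$ be a reductive algebraic group of automorphisms of $V$. For each semisimple $\xi\in\g$ there is exactly one point $\nu(\xi)\in X_{V^G}$ which admits a twisted vacuum of type $(\nu(\xi),\xi)$. The resulting map
$$\nu:\g/\!/G\longrightarrow X_{V^G}$$
is a finite bijective morphism, and it is the normalization of $X_{V^G}$.
\end{thm}

\pf Let $\Sigma$ be the set of $\xi\in\ft$ which occur in the type of some twisted vacuum. It is nonempty by Proposition \ref{pexponent}. It is a linear subspace of $\ft$ by Proposition \ref{pcurve}(a).

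Suppose that there are twisted vacua of types $(x,\xi)$ and $(y,\xi)$. Apply Proposition \ref{pcurve} with $\eta=\xi$ and $p_i\ne\pm1$. By Remark \ref{rscale} and Lemma \ref{lfew}, the points $(1-p_i^{-2})^{-1}x_i$ lie in a finite set which does not depend on $r$. If $r$ is large, one point $x_*$ of this set occurs more than $2\,\wt u$ times, for all generators $u$. For a generator of weight $h$ we then have
$$f_u(s)=(1-s^2)^hx_*(u).$$
The coefficients of $1$ and $s^{2h}$ give $x(u)=x_*(u)=y(u)$. Hence $x=y$. So we have a map $\nu:\Sigma\to X$, and it is surjective by Proposition \ref{pexponent}.

Let $\xi,\eta\in\Sigma$ and let $u$ be a generator of weight $h$. By Proposition \ref{pcurve}, the function $s\mapsto\nu(\xi-s^2\eta)(u)$ agrees on every finite subset of $\C$ with a polynomial of degree at most $2h$. It is therefore such a polynomial, and it is even. Thus $\xi\mapsto\nu(\xi)(u)$ is a polynomial of degree at most $h$ on each affine line in $\Sigma$. By interpolation in each coordinate it is a polynomial on $\Sigma$. So $\nu$ is a morphism.

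Next we show that $\Sigma=\ft$. Let $T_1\subset T$ be a one-dimensional subtorus. A $C_2$-cofinite vertex operator algebra has only finitely many irreducible modules [Z]. By Proposition \ref{pknown}(c) and Proposition \ref{pfinite}, $X_{V^{T_1}}$ is therefore not a point. We have just shown, with $T_1$ in place of $G$, that $X_{V^{T_1}}$ is the image of a subspace $\Sigma_1$ of $\mathrm{Lie}\,T_1$. Hence $\Sigma_1=\mathrm{Lie}\,T_1$. Since $V^G\subset V^{T_1}$, a twisted vacuum for $T_1$ is also one for $G$. So $\Sigma$ contains all the lines $\mathrm{Lie}\,T_1$, and these span $\ft$.

By Remark \ref{rscale}, $\nu$ is invariant under the normalizer $N_G(T)$. By Chevalley's restriction theorem it descends to $\ft/N_G(T)=\g/\!/G$. The induced morphism is injective by the uniqueness in Proposition \ref{pexponent}. We have $\nu(t\xi)=t\nu(\xi)$, and only $0$ is mapped to the vertex of $X$. Hence $\C[\g]^G/R_+\C[\g]^G$ is finite-dimensional, and $\nu$ is finite by the graded Nakayama lemma. A finite bijective morphism of complex varieties with normal irreducible source is birational, so it is the normalization. \qed

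This settles the conjecture of Arakawa and Moreau for these algebras:

\begin{coro}
For $V$ and $G$ as in Theorem \ref{tmain}, the variety $X_{V^G}$ is irreducible and unibranch at every point. In particular it is equidimensional. $\;\;\;\Box$
\end{coro}

It also gives a substitute for the formula $X_{V^G}=X_V/G$ of [R]:

\begin{coro}
For $V$ and $G$ as in Theorem \ref{tmain}, the inclusion $V^G\subset V^T$ induces a finite bijective morphism $X_{V^T}/N_G(T)\to X_{V^G}$.
\end{coro}

\pf A twisted vacuum for $T$ is one for $G$. So the morphisms $\nu$ for $T$ and for $G$ identify $X_{V^T}\to X_{V^G}$, as a map of sets, with $\ft\to\g/\!/G$. Finiteness follows as in the proof of Theorem \ref{tmain}. \qed

\begin{rem}
{\em The morphism $\nu$ need not be an isomorphism. The triplet algebra $\mathcal W(p)$ satisfies our hypotheses [AdM], and its automorphism group is $PSL_2(\C)$ [ALM]. For $p=2$ the fixed point algebra of a maximal torus is the simple $W_3$-algebra of central charge $-2$, whose associated variety is a cuspidal cubic [AL].}
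\end{rem}

\end{document}
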